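# A short proof of the Pillai–Smith decomposition bound for mixing times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillai and Smith bounded the mixing time of a reversible Markov chain using the mixing times of its traces on the blocks of a partition and the well-covering time of the projected chain. We give a short proof that uses only optional stopping and the spectral theorem for symmetric matrices. It needs no concentration inequality, does not assume the theorem relating hitting and mixing times, and removes the logarithm from the bound. We also recover their occupation-time bounds and correct two misprints that make the printed theorem false.

## 1. Results

### Setting

Let $(X_t)$ be an irreducible reversible chain on a finite set $\Omega$, $|\Omega|\ge2$, with kernel $K$ and stationary law $\pi$. Assume it is lazy: $K(x,x)\ge 1/2$. Its mixing time $\tau_{\rm mix}$ is the least $t\ge1$ with $\max_x\|K^t(x,\cdot)-\pi\|_{\rm TV}<1/4$. Put
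$$\tau_A=\min\{t\ge0:X_t\in A\},\qquad H(\alpha)=\max_{z,\ \pi(A)\ge\alpha}\mathbb E_z\tau_A .$$
As in [PiS], for $0<\alpha<1/2$ let $c_\alpha,c'_\alpha$ be any positive constants such that
$$c'_\alpha H(\alpha)\le\tau_{\rm mix}\le c_\alpha H(\alpha)\tag{1}$$
for all such chains. We will prove that such constants exist.

Fix a partition $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_n$, and write $\Omega_I=\bigcup_{i\in I}\Omega_i$. The *trace* on $\Omega_i$ is the chain watched only while it is in $\Omega_i$. It is irreducible, lazy and reversible, with stationary law $\pi_i=\pi(\cdot\mid\Omega_i)$. Let $K_i$ be its kernel and $\varphi_i$ its mixing time, and let $\varphi_{\max}=\max_i\varphi_i$.

For $F\subset\Omega\times\Omega$ put $q(F)=\sum_{(x,y)\in F}\pi(x)K(x,y)$. The *projected kernel* is
$$Q(i,j)=q(\Omega_i\times\Omega_j)/\pi(\Omega_i).$$

Let $\mathcal S_{B,T}$ be the set of pairs $(\kappa,N)$ of probability vectors on $[n]$ and $[n]^2$ such that both marginals of $N$ are entrywise within $1/T$ of $\kappa$ and, for all $i,j$,
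$$|N(i,j)-\kappa(i)Q(i,j)|\le B\sqrt{\kappa(i)/T},\qquad |N(i,j)-\kappa(j)Q(j,i)|\le B\sqrt{\kappa(j)/T}.\tag{2}$$
Given $I\subset[n]$ and thresholds $t_i$, define
$$\tau^I_{\rm wc}\big((t_i),B\big)=\inf\{T>0:\ \kappa(i)>t_i/T\text{ for all }(\kappa,N)\in\mathcal S_{B,T}\text{ and }i\in I\}.$$
This is nondecreasing in $I$, in the $t_i$ and in $B$. The *well-covering time* is $\tau_{\rm wc}=\tau_{\rm wc}^{[n]}$.

### The main theorem

**Theorem 1.** *Let $\frac12<1-\alpha<\beta<1$, let $\gamma=(\alpha+\beta-1)/\beta$, and suppose $\pi(\Omega_I)\ge\beta$. Then*
$$\frac{\tau_{\rm mix}}{24}\ \le\ H(\alpha)\ \le\ \tau^I_{\rm wc}\Big((4\varphi_i/\gamma),\ \sqrt{3\varphi_{\max}}\Big).\tag{3}$$
*In particular, $\tau_{\rm mix}\le\min(24,c_\alpha)\,T$ whenever $T\ge1$ and*
$$T>\tau_{\rm wc}\Big((8\varphi_i\mathbf 1_{i\in I}/c'_\gamma),\ \sqrt{8\varphi_{\max}\log(64n^2T)}\Big).\tag{4}$$

The well-covering theorem [PiS, Theorem 2] says that (4) implies $\tau_{\rm mix}\le\frac43c_\alpha T$. Its $\gamma$ agrees with ours, since $\gamma<\alpha<1/2$.

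We have corrected two misprints. The arXiv text has $\sqrt{\kappa(i)}$ in both halves of (2), and $8c'_\gamma$ in place of $8/c'_\gamma$ in (4). Section 6 shows that each misprint makes the statement false.

### The occupation-time bounds

Pillai and Smith's approach rests on two general bounds [PiS, Lemmas 2.1 and 2.2], which are parts (b) and (c) below. Our proof of Theorem 1 bypasses them, but the same tools prove them too. Part (a) shows that the hypothesis of (b) is needed for only one block, however small its mass.

Let $V_i(T)=\#\{1\le s\le T:X_s\in\Omega_i\}$.

**Theorem 2.** *Let $T\ge1$ be an integer, $t>0$ and $0<\alpha<1/2$.*

*(a) If some $i$ satisfies $\max_z\mathbb P_z(V_i(T)\le\varphi_i)\le\frac14$, then $\tau_{\rm mix}\le64T$.*

*(b) Let $\pi(\Omega_I)\ge\beta>1-\alpha$ and $0<\gamma\le(\alpha+\beta-1)/\beta$. If*
$$\frac{\varphi_i}{c'_\gamma t}+\max_z\mathbb P_z(V_i(T)<t)\le\frac14\quad\text{for all }i\in I,$$
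*then $\tau_{\rm mix}\le\frac43\min(24,c_\alpha)T$.*

*(c) The conclusion of (b) also holds if every $J$ with $\pi(\Omega_J)\ge\alpha/2$ satisfies*
$$\max_z\mathbb P_z\big(V_i(T)<t\text{ for all }i\in J\big)+\sum_{i\in J}e^{-\lfloor c'_{\alpha/2}t/(e\varphi_i)\rfloor}\le\frac14 .$$

We do not treat the further results of [PiS] that assume drift or contraction conditions.

### Previous proofs and what is new

Decomposition bounds for spectral gaps and log-Sobolev constants appear in [MR, JSTV]. The only previous proof of the well-covering theorem that I know is in [PiS]. It combines Paulin's concentration inequality [Pa], Azuma's inequality, time reversal, and a union bound over times and pairs of blocks. It then applies the occupation-time bound (b), which depends on (1).

The upper bound in (1) is a substantial theorem of Peres and Sousi [PeS] and Oliveira [O], building on Aldous [A]. It was extended to $\alpha=1/2$ in [GKOP]. The shortest route to it that I know is that of Basu, Hermon and Peres [BHP], also followed in Peres's appendix to [C]. That route uses Starr's maximal inequality, which is proved from a reverse martingale and Doob's inequality.

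We simplify both stages.

1. We apply the definition of well-covering to the **expected** transition counts before hitting a set. These are deterministic, and one use of optional stopping controls them. The concentration inequalities, the union bound and the intermediate occupation-time bound all disappear, and the logarithm goes with them.
2. We pass from hitting to mixing with a telescoping sum in place of Starr's inequality. This gives $\tau_{\rm mix}\le24H(1/2)$ directly.

Several ingredients are standard. Expected counts before a stopping time are the exit frequencies of Lovász and Winkler [LW]. Controlling them through a Poisson equation is a classical device; see [C, §4] for a recent use. The use of a maximal function for mixing comes from [BHP], and estimating one by successive differences goes back to Stein [S]. Theorem 2(a) is in the spirit of the forget time [LW, ALW].

## 2. Counting steps

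Write $\operatorname{osc}f=\max f-\min f$. Any two rows of $K_i^{\varphi_i}$ are within $1/2$ in total variation, so
$$\operatorname{osc}(K_i^sf)\le2^{-\lfloor s/\varphi_i\rfloor}\operatorname{osc}f.\tag{5}$$

Fix a state $z$ and a nonempty set $A$. For $F\subset\Omega\times\Omega$ let
$$m(F)=\mathbb E_z\,\#\{0\le t<\tau_A:(X_t,X_{t+1})\in F\}.$$

**Lemma 3.** *Let $E$ be either $\Omega_i\times\Omega$ or $\Omega\times\Omega_i$, and let $F\subset E$. Then*
$$\Big|m(F)-\frac{q(F)}{\pi(\Omega_i)}\,m(E)\Big|\le3\varphi_i .$$

*Proof.* Call a step $(X_t,X_{t+1})$ lying in $E$ an $E$-step. For $r\ge1$, let $p_r(x)$ be the probability, starting from $x$, that the $r$th $E$-step lies in $F$. Let $Y_r$ be the initial point of that step if $E=\Omega_i\times\Omega$, and its final point otherwise. In both cases $(Y_r)$ is a chain with kernel $K_i$.

For $r\ge2$, the strong Markov property at the visit $Y_{r-1}$ gives
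$$p_r(x)=\mathbb E_xf(Y_{r-1})=\mathbb E_x\big[(K_i^{r-2}f)(Y_1)\big],$$
where $f=p_2|_{\Omega_i}$ in the first case and $f=p_1|_{\Omega_i}$ in the second. Put $p=\pi_i(f)$. By (5), the series $h=\sum_{r\ge1}(p_r-p)$ converges, and
$$\operatorname{osc}h\le1+\sum_{s\ge0}2^{-\lfloor s/\varphi_i\rfloor}=1+2\varphi_i\le3\varphi_i .$$

Now condition on the first step. If it is an $E$-step, it contributes the term $\mathbf 1_F-p$. In either case the rest of the series starts afresh from $X_1$. Hence
$$h(x)=\mathbb E_x\big[(\mathbf 1_F-p\mathbf 1_E)(X_0,X_1)+h(X_1)\big].$$
Averaging over $x\sim\pi$ gives $q(F)=p\,q(E)=p\,\pi(\Omega_i)$, which identifies $p$. The same identity says that
$$h(X_t)+\sum_{s<t}(\mathbf 1_F-p\mathbf 1_E)(X_s,X_{s+1})$$
is a martingale. Its increments are bounded and $\mathbb E_z\tau_A<\infty$, so optional stopping gives
$$|m(F)-p\,m(E)|=|h(z)-\mathbb E_zh(X_{\tau_A})|\le3\varphi_i.\qquad\square$$

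No step before $\tau_A$ starts in $A$. Taking $F=(A\cap\Omega_i)\times\Omega$ therefore gives
$$\pi_i(A)\,m(\Omega_i\times\Omega)\le3\varphi_i.\tag{6}$$
For the one-block partition, this is the lower bound in (1) with $c'_\alpha=\alpha/3$.

## 3. From hitting to mixing

**Lemma 4.** *If $\operatorname{osc}u\le D\|u-Ku\|_\infty$ for all $u:\Omega\to\mathbb R$, then $\tau_{\rm mix}\le12D$.*

*Proof.* An eigenfunction $u$ with eigenvalue $\lambda\ne1$ has mean zero, so
$$\|u\|_\infty\le\operatorname{osc}u\le D(1-\lambda)\|u\|_\infty.$$
Together with laziness, this puts all such eigenvalues in $[0,\rho]$, where $\rho=1-1/D$. In particular $D\ge1$.

Let $\ell=\lceil5D\rceil$. For any $U\subset\Omega$ put
$$f=\mathbf 1_U-\pi(U),\qquad g=\sup_{s\ge\ell}|K^sf|.$$
Then $\|f\|_{L^2(\pi)}\le\frac12$ and $0\le g\le1$. Since $K^sf\to0$, we have $g\le\sum_{s\ge\ell}|K^sf-K^{s+1}f|$. The function $\lambda^s(1-\lambda)$ increases on $[0,\frac s{s+1}]$, which contains $[0,\rho]$ when $s\ge\ell$. So the spectral theorem gives
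$$\pi(g)\le\sum_{s\ge\ell}\|K^sf-K^{s+1}f\|_{L^2(\pi)}\le\frac12\sum_{s\ge\ell}\rho^s(1-\rho)=\frac{\rho^\ell}2\le\frac{e^{-5}}2 .$$

Let $u=\frac1\ell\sum_{s=0}^{\ell-1}K^sg$. Then $\pi(u)=\pi(g)$ and $\|u-Ku\|_\infty=\|g-K^\ell g\|_\infty/\ell\le1/\ell$. For each $s<\ell$ we have $|K^{2\ell}f|\le K^s|K^{2\ell-s}f|\le K^sg$. Averaging over $s$,
$$|K^{2\ell}f|\le u\le\pi(u)+\operatorname{osc}u\le\frac{e^{-5}}2+\frac15<\frac14 .$$
As $U$ was arbitrary, $\tau_{\rm mix}\le2\ell\le12D$. $\square$

For any function $u$ and any integrable stopping time $\sigma$, optional stopping gives
$$|u(x)-\mathbb E_xu(X_\sigma)|\le\|u-Ku\|_\infty\,\mathbb E_x\sigma.\tag{7}$$
Let $\mu$ be a median of $u$ under $\pi$. Applying (7) to the hitting times of $\{u\le\mu\}$ and $\{u\ge\mu\}$ yields $|u(x)-\mu|\le H(1/2)\|u-Ku\|_\infty$. Thus Lemma 4 applies with $D=2H(1/2)$, and
$$\tau_{\rm mix}\le24H(1/2)\le24H(\alpha)\qquad(\alpha\le1/2).\tag{8}$$

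## 4. Proof of Theorem 1

The first inequality in (3) is (8). For the second, fix $z$ and $A$ with $\pi(A)\ge\alpha$. Define the symmetrized counts
$$W(i,j)=\frac{m(\Omega_i\times\Omega_j)+m(\Omega_j\times\Omega_i)}2,\qquad k_i=\sum_jW(i,j),\qquad\theta=\sum_ik_i=\mathbb E_z\tau_A .$$

**The counts are nearly balanced.** By reversibility, $q(\Omega_i\times\Omega_j)=q(\Omega_j\times\Omega_i)$. Averaging the two cases of Lemma 3 gives $|W(i,j)-k_iQ(i,j)|\le3\varphi_i$. Both $W(i,j)$ and $k_iQ(i,j)$ lie in $[0,k_i]$, so
$$|W(i,j)-k_iQ(i,j)|\le\min(3\varphi_i,k_i)\le\sqrt{3\varphi_{\max}k_i}.\tag{9}$$

**Some block in $I$ has a small count.** A path has at most one more step ending in $\Omega_i$ than starting there. So (6) gives, for every $i$,
$$\pi_i(A)\,k_i\le3\varphi_i+\tfrac12\le4\varphi_i.\tag{10}$$
Since $\pi(A\mid\Omega_I)\ge1-(1-\alpha)/\beta=\gamma$, some $i_0\in I$ has $\pi_{i_0}(A)\ge\gamma$. Hence $k_{i_0}\le4\varphi_{i_0}/\gamma$.

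**Conclusion.** Let $0<T\le\theta$ and $B=\sqrt{3\varphi_{\max}}$, and put $(\kappa,N)=(k/\theta,W/\theta)$. Both marginals of $N$ equal $\kappa$. Both halves of (2) follow from (9) and the symmetry of $W$. Thus $(\kappa,N)\in\mathcal S_{B,T}$, while $\kappa(i_0)\le(4\varphi_{i_0}/\gamma)/T$. So no $T\le\theta$ belongs to the set defining $\tau^I_{\rm wc}$, and $\theta\le\tau^I_{\rm wc}$. This proves (3).

To compare with (4), note that every valid constant in (1) satisfies
$$c'_\gamma\le\gamma.\tag{11}$$
Indeed, the two-state chain with $\pi=(\gamma,1-\gamma)$ and $K(x,y)=\frac12(\mathbf 1_{x=y}+\pi(y))$ has $\tau_{\rm mix}\le2$ and $H(\gamma)\ge2/\gamma$. Every parameter in (4) is therefore at least the corresponding one in (3). So (4) implies $H(\alpha)<T$, and $\tau_{\rm mix}\le\min(24,c_\alpha)T$. $\blacksquare$

The same counts give a bound that does not involve well-covering times.

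**Corollary 5.** *Let $n\ge2$. Join $i\ne j$ when $Q(i,j)>0$ by an edge of length $(\varphi_i+\varphi_j)/q(\Omega_i\times\Omega_j)$. If $R$ is the diameter of this weighted graph, then $\tau_{\rm mix}\le264R$.*

*Proof.* Take $\pi(A)\ge1/2$ and put $v_i=k_i/\pi(\Omega_i)$. By (9) and symmetry, $v$ changes across an edge by at most three times its length. Some $i$ has $\pi_i(A)\ge1/2$, and then (10) gives $v_i\le8\varphi_i/\pi(\Omega_i)$. This is at most $8R$, because every edge at $i$ has length at least $\varphi_i/\pi(\Omega_i)$. So $\theta=\sum_j\pi(\Omega_j)v_j\le11R$. Apply (8). $\square$

For example, suppose $Q$ moves along the edges of a tree of diameter $d$, each with probability $1/(2\Delta)$. Corollary 5 gives $\tau_{\rm mix}=O(n\Delta d\,\varphi_{\max})$. The bound in [PiS, §3] is $\tau_{\rm mix}/\log\tau_{\rm mix}=O(n\log n\,\Delta^2d^2\varphi_{\max})$.

## 5. Proof of Theorem 2

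**(a)** Let $\sigma$ be the time of the $(\varphi_i+1)$st visit to $\Omega_i$. Applying the hypothesis to successive intervals of length $T$ gives $\mathbb P_x(\sigma>rT)\le4^{-r}$, so $\mathbb E_x\sigma\le\frac43T$. Also, $\mathbb E_xu(X_\sigma)$ is an average of values of $K_i^{\varphi_i}(u|_{\Omega_i})$. By (5) and (7),
$$\operatorname{osc}u\le\tfrac83T\|u-Ku\|_\infty+\tfrac12\operatorname{osc}u .$$
Apply Lemma 4 with $D=16T/3$.

**(b), (c)** Now that (1) is proved, the exact constants follow from the reduction in [PiS], which we include for completeness. Let $\pi(A)\ge\alpha$.

- For (b), take $J=\{i_0\}$, where $i_0\in I$ and $\pi_{i_0}(A)\ge\gamma$, as in Section 4.
- For (c), take $\gamma=\alpha/2$ and $J=\{i:\pi_i(A)\ge\gamma\}$. Then $\pi(\Omega_J)\ge\alpha/2$, because $\pi(A)\le\pi(\Omega_J)+\alpha/2$.

For $i\in J$ let $L_i$ be the hitting time of $A$ by the trace on $\Omega_i$. From every starting point its mean is at most $a_i=\varphi_i/c'_\gamma$. Markov's inequality gives $\mathbb P_z(L_i\ge t)\le a_i/t$. Applying it on successive stretches of $\lceil ea_i\rceil-1$ trace steps also gives $\mathbb P_z(L_i\ge t)\le e^{-\lfloor t/(ea_i)\rfloor}$.

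On $\{\tau_A>T\}$ we have $L_i\ge V_i(T)$ for all $i\in J$. So in both cases, for every $z$,
$$\mathbb P_z(\tau_A>T)\le\mathbb P_z\big(V_i(T)<t\text{ for all }i\in J\big)+\sum_{i\in J}\mathbb P_z(L_i\ge t)\le\tfrac14 .$$
Iterating gives $H(\alpha)\le\frac43T$. Now apply (1) and (8). $\blacksquare$

## 6. The two misprints

The corrected forms are the ones the argument of [PiS] calls for. Their Lemma 3.3 compares with $Q(j,i)$ after a given number of visits to $\Omega_j$, which produces $\sqrt{\kappa(j)}$. Their application of Lemma 2.1 needs $\varphi_i/(c'_\gamma t)\le1/8$, which produces $8/c'_\gamma$. We check that neither printed form can stand.

**The factor $8c'_\gamma$.** Take $n=1$, so that $\tau_{\rm wc}(t_1,B)=t_1$. Fix the chain and $\alpha$, and let $\beta\downarrow1-\alpha$. By (11), the printed threshold $8c'_\gamma\varphi_1$ tends to zero, so $T=2$ eventually satisfies the printed hypothesis. Every chain would then have $\tau_{\rm mix}\le\frac83c_\alpha$, which is false.

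**The factor $\sqrt{\kappa(i)}$ in both halves of (2).** Consider the walk on $\{0,\dots,L\}$ that steps left with probability $2/5$ and right with probability $1/10$ when possible, and otherwise holds. Then $\pi(0)>3/4$, so $\tau_{\rm mix}\ge L$.

Take $\Omega_1=\{0\}$, $\Omega_2=\{1,\dots,L\}$, $I=\{1\}$, $\alpha=3/8$ and $\beta=3/4$. Then $Q(2,1)\ge3/10$ and $\varphi_1=1$. The trace on $\Omega_2$ is the same biased walk on $L$ points, so $\varphi_2=O(L)$ by (8). With either version of the thresholds, $t_1$ is a constant and $t_2=0$. For $T=\lceil L^{2/3}\rceil$, the parameter $B$ in (4) is $O(\sqrt{L\log L})$.

Every pair in the printed version of $\mathcal S_{B,s}$ satisfies
$$|\kappa(1)Q(1,2)-\kappa(2)Q(2,1)|\le2B\sqrt{\min(\kappa(1),\kappa(2))/s}.$$
This forces $\kappa(2)>0$. If $\kappa(1)\le t_1/s$, it also forces $\frac3{10}(s-t_1)\le t_1+2B\sqrt{t_1}$, so $s=O(B)$. The printed well-covering time is therefore $O(\sqrt{L\log L})$, which is less than $T$ for large $L$. The printed theorem would give $L\le\tau_{\rm mix}=O(L^{2/3})$, a contradiction.

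**An alternative repair.** One can instead keep the printed version of (2) and replace $\varphi_i$ by $\varphi_{\max}$ in (4). Our proof covers this as well. Add $a=3\varphi_{\max}$ to each diagonal entry of $W$. Then $\theta$ only increases, and every $k_l\ge a$. Each error in (9) is at most $2a\le\sqrt{12\varphi_{\max}k_l}$, for every $l$. Also $k_{i_0}\le7\varphi_{\max}/\gamma$. Since $12<8\log64$, the conclusion of Section 4 applies unchanged.
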